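\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\gG}{\Gamma}
\newcommand{\gL}{\Lambda}
\newcommand{\gd}{\delta}
\newcommand{\gk}{\kappa}
\newcommand{\gs}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bP}{\mathbf P}
\newcommand{\ls}{\widehat l}
\newcommand{\rs}{\widehat r}
\newcommand{\ms}{\widehat m}
\newcommand{\oF}{\overline F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[The exact discrepancy for the random field Ising chain]{The exact discrepancy between the random field Ising chain and its Fisher configuration}
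\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Ising chain with interaction $J=\gG/2$ in an IID centered field. Let $D_\gG$ be the density of sites at which a Gibbs sample differs from the configuration predicted by Fisher's renormalization group. For square integrable fields, Collin, Giacomin and Hu proved that $D_\gG=O(\log\log\gG/\gG)$ and asked whether this is optimal. We show that the true order is $1/\gG$ and we identify the prefactor, under no further hypothesis. It is a constant for non-arithmetic fields and a periodic function of $\gG$ for arithmetic ones. The result extends to all centered fields attracted to a stable law of index $\alpha>1$, and the order $1/\gG$ fails for $\alpha\le1$.
\end{abstract}

\maketitle

\section{The model and the results}

\subsection{The chain in a random field}
Let $h=(h_n)_{n\in\bbZ}$ be an IID sequence with law $\bbP$, let $J>0$ and put $\gG:=2J$. Given boundary spins $\gs_0=a$ and $\gs_{N+1}=b$, the Gibbs measure $\bP^{ab}_{N,J,h}$ gives to $\gs\in\{-1,+1\}^N$ a mass proportional to
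\[
\exp\Big(J\sum_{n=1}^{N+1}\gs_{n-1}\gs_n+\sum_{n=1}^Nh_n\gs_n\Big).
\]
We write $\bP_{J,h}$ for the infinite volume measure on $\{-1,+1\}^\bbZ$. The walk $(S_n)_{n\in\bbZ}$ is defined by $S_0=0$ and $S_n-S_{n-1}=h_n$.

The case of main interest is
\begin{equation}\label{eq:L2}
\bbE[h_1]=0,\qquad \vartheta^2:=\bbE[h_1^2]\in(0,\infty).
\end{equation}
Throughout the paper we assume only the following.

\smallskip
\noindent\textbf{(H)} \emph{There are constants $a_n>0$ such that $S_n/a_n\Rightarrow Z_1$, where $Z$ is a strictly stable process of index $\alpha\in(0,2]$ and $\rho:=\bbP(Z_1>0)\in(0,1)$.}
\smallskip

Under \eqref{eq:L2}, (H) holds with $\alpha=2$ and $\rho=1/2$. For $\alpha>1$, (H) says that $h_1$ is centered and lies in the domain of attraction of an $\alpha$-stable law. Under (H) the walk oscillates: $\limsup S_n=-\liminf S_n=\infty$ a.s., in both time directions.

\subsection{The Fisher configuration and the discrepancy density}
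A site $k$ is a \emph{$\gG$-maximum} if there are $i\le k\le j$ such that $S_k=\max_{[i,j]}S$ and $\max(S_i,S_j)\le S_k-\gG$. The $\gG$-minima are the $\gG$-maxima of $-S$. These notions go back to Neveu and Pitman \cite{NP}. For $n\in\bbZ$, look at the last $\gG$-extremum in $(-\infty,n-1]$ and at the first one in $[n,\infty)$. Set $s^{(F)}_n=+1$ if $S$ rises by more than $\gG$ from the former to the latter, $s^{(F)}_n=-1$ if it falls by more than $\gG$, and $s^{(F)}_n=0$ otherwise. This is the configuration predicted by the renormalization group \cite{FLM}, in the form given to it in \cite{CGH}.

Collin, Giacomin and Hu \cite[Th.~1.2]{CGH} proved that, for almost every $h$,
\begin{equation}\label{eq:D}
\frac1N\big|\{1\le n\le N:\gs_n\ne s_n^{(F)}\}\big|\ \underset{N\to\infty}{\longrightarrow}\ D_\gG:=\bbE\big[\bP_{J,h}\big(\gs_0\ne s^{(F)}_0\big)\big]
\end{equation}
in $\bP^{ab}_{N,J,h}$-probability, and that under \eqref{eq:L2}
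\begin{equation}\label{eq:old}
D_\gG=O\big(\log\log\gG/\gG\big).
\end{equation}
(Their one-sided version of $s^{(F)}$ differs from ours at finitely many positive sites.) They left open whether \eqref{eq:old} is optimal.

\subsection{The main results}
The microscopic details of the field enter through two objects. The first is the limit in law $W$ of
\begin{equation}\label{eq:Wn}
W_n:=\sum_{k=0}^n\exp\Big(2\big(S_k-\max_{[0,n]}S\big)\Big).
\end{equation}
It exists and satisfies $W>1$ and $\bbE[W]<\infty$ (Lemma~\ref{th:W}). One may think of $W$ as the partition function of a single domain wall. We denote by $W'$ an independent copy of $W$.

The second is the closed subgroup $\bbG$ of $\bbR$ generated by the support of $h_1$. Either $\bbG=\bbR$, and we let $\mu$ be the Lebesgue measure, or $\bbG=\lambda\bbZ$ with $\lambda>0$, and we let $\mu$ be $\lambda$ times the counting measure on $\bbG$.

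For $\alpha>1$, with $\mathrm B$ the Beta function, set
\begin{equation}\label{eq:w}
K:=\frac{\mathrm B(\alpha-1,\alpha-1)}{\mathrm B(\alpha\rho,\alpha(1-\rho))^2},\qquad
w_{i,i}:=\frac{K(\alpha-1)}{2(2\alpha-1)},\qquad w_{i,-i}:=\frac{K\alpha}{2(2\alpha-1)}
\end{equation}
for $i=\pm1$. Note that $K=1$ if $\alpha=2$. For $F:\bbR^2\to[0,\infty)$ let
\begin{equation}\label{eq:LF}
\cL_\gG(F):=\sum_{i,j=\pm1}w_{i,j}\int\bbE\Big[F\big((i+j)\gG+2x,\,-i\log W-j\log W'\big)\Big]\mu(\mathrm dx).
\end{equation}
Finally, let $\Phi(y,z):=1/(1+e^{\sign(y)(y+z)})$ for $y\ne0$, and $\Phi(0,z):=1$.

\begin{theorem}\label{th:main}
Assume {\rm(H)} with $\alpha\in(1,2]$. Then, as $\gG\to\infty$,
\[
D_\gG=\frac{\cL_\gG(\Phi)+o(1)}{\gG}.
\]
The function $\gG\mapsto\cL_\gG(\Phi)$ is bounded away from $0$ and $\infty$. It is $\lambda$-periodic if $\bbG=\lambda\bbZ$. If $\bbG=\bbR$ it is constant, and
\begin{equation}\label{eq:main}
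\lim_{\gG\to\infty}\gG D_\gG=K\,\bbE\Big[\frac{\alpha}{2\alpha-1}\log(W+W')+\frac{\alpha-1}{2\alpha-1}\log(1+WW')-\log W\Big].
\end{equation}
In particular $D_\gG\asymp1/\gG$ for every law satisfying \eqref{eq:L2}, and if such a law is non-arithmetic then
\[
\lim_{\gG\to\infty}\gG D_\gG=\tfrac23\,\bbE\log(W+W')+\tfrac13\,\bbE\log(1+WW')-\bbE\log W .
\]
\end{theorem}

The smallest discrepancy density that a shift covariant function of $h$ can achieve is $D^*_\gG:=\bbE[\min_{s=\pm1}\bP_{J,h}(\gs_0\ne s)]$. The next result shows that $s^{(F)}$ attains the optimal order, but not the optimal constant.

\begin{theorem}\label{th:best}
Assume {\rm(H)} with $\alpha\in(1,2]$ and $\bbG=\bbR$. Then
\[
\lim_{\gG\to\infty}\gG D^*_\gG=K\log2<\lim_{\gG\to\infty}\gG D_\gG,\qquad
\lim_{\gG\to\infty}\gG\,\bbE\big[1-\mathbf E_{J,h}[\gs_0]^2\big]=2K .
\]
\end{theorem}

The condition $\alpha>1$ is sharp.

\begin{theorem}\label{th:heavy}
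Assume {\rm(H)}. If $\alpha=1$, then $\gG D_\gG\to\infty$ and $D_\gG=\gG^{-1+o(1)}$. If $\alpha<1$, then $D_\gG\asymp\bbP(|h_1|>\gG)$.
\end{theorem}

\subsection{Discussion and plan of the paper}
\subsubsection{The argument in brief}
The spin at the origin feels an effective field $m$, while $s^{(F)}_0$ is the sign of the zero temperature analog $\ms$ of $m$. Each of these is, up to the term $2h_0$, the sum of independent contributions from the two half-lines. We show that each half-line contributes $\pm\log W$ to $m-\ms$, and that $W$ is asymptotically independent of the large scale shape of $S$. Discrepancies therefore come from the event $\ms=O(1)$. We evaluate its probability by applying the local limit theorem to a block of fields next to the origin.

This fails if the extrema of $S$ that determine $\ms$ are close to the origin. A dyadic decomposition shows that such environments are negligible when $\alpha>1$. They dominate when $\alpha<1$.

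\subsubsection{Relation with earlier work}
The bound \eqref{eq:old} was first obtained for a continuum model in \cite{CGH1}, and it is the best upper bound on $D_\gG$ that we know of. From \cite{CGH} we take the exact representation of $D_\gG$ (Proposition~\ref{th:CGH}) and the idea of comparing $m$ with $\ms$. The factor $\log\log\gG$ arises there because $m-\ms$ is bounded on an event of probability $1-O(1/\gG)$.

A bound $D^*_\gG=O(1/\gG)$ is noted in \cite[Rem.~2.6]{CGH}, under a density assumption and with more than five moments. A lower bound on $D_\gG$ of order $1/\gG$ is given for Gaussian fields in \cite[Rem.~1.4]{CGH}. Its constant is printed as $\vartheta/2$ in the arXiv version. Gaussian integration by parts produces an additional factor $\vartheta$, and with it that argument gives $1/2$, which is compatible with Theorem~\ref{th:best}.

Variables of the type of $W$ go back to Golosov's work on Sinai's walk \cite{Gol}, and our construction of $W$ follows Tanaka \cite{Tan}. Collin \cite{Col} showed, under \eqref{eq:L2}, that $\bbE\log W$ governs the difference between the free energy and the ground state energy of the chain.

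The terms $i=-j$ of \eqref{eq:LF} describe a wall with two almost equivalent positions. The terms $i=j$ describe a pair of walls that can be created at bounded cost. These two excitations were identified in the physics literature \cite{FLM,ML}, and \cite{ML} uses them to compute, non rigorously, the Edwards--Anderson parameter at low temperature.

For $\alpha\le1$ we do not identify the prefactor of $D_\gG$. Fields with nonzero mean are not considered.

\subsubsection{Organization and conventions}
Section~\ref{sec:red} states three estimates and deduces Theorems~\ref{th:main} and~\ref{th:best} from them. The estimates are proved in Sections~\ref{sec:one} and~\ref{sec:UI}. Theorem~\ref{th:heavy} is proved in Section~\ref{sec:heavy}. Appendix~\ref{sec:A} collects the random walk facts that we use.

The sequence $(a_n)$ is regularly varying of index $1/\alpha$, and we take it increasing. We put
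\[
\gL:=\min\{n:a_n\ge\gG\}=\gG^{\alpha+o(1)},\qquad L:=(\log\gG)^2 .
\]
Thus $\gL$ is the typical domain length, and $a_{\lfloor\gd\gL\rfloor}\sim\gd^{1/\alpha}\gG$. The constants $c,C>0$ depend only on the law of $h_1$ and on their subscripts. All estimates are meant for large $\gG$.

\section{Effective fields and proof of the main theorem}\label{sec:red}

\subsection{The soft wall and hard wall chains}
Consider the odd increasing functions
\[
b_\gG(y):=\log\frac{e^y+e^{-\gG}}{1+e^{y-\gG}},\qquad \widehat b_\gG(y):=\max(-\gG,\min(y,\gG)),
\]
and the recursions $l_n=b_\gG(l_{n-1}+2h_n)$ and $r_n=b_\gG(r_{n+1}+2h_n)$. Let $\ls_n,\rs_n$ obey the same recursions with $\widehat b_\gG$ in place of $b_\gG$. Put
\[
m_n:=l_{n-1}+2h_n+r_{n+1},\qquad \ms_n:=\ls_{n-1}+2h_n+\rs_{n+1}.
\]

Let $\tau$ be the first $n\ge1$ with $\max_{[0,n]}S-\min_{[0,n]}S\ge\gG$. If $S_\tau$ is the minimum of $S$ on $[0,\tau]$, set $\ep:=-1$ and let $u$ be the first time at which $S$ attains its maximum on $[0,\tau]$. Otherwise set $\ep:=+1$ and let $u$ be the first time of the minimum.

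\begin{proposition}[\cite{CGH}, Lemmas 2.2, 3.4 and Propositions 2.4, 3.5, 3.6]\label{th:CGH}
Almost surely each of the four recursions has a unique solution on $\bbZ$, with values in $[-\gG,\gG]$. The pair $(r_n,\rs_n)$ is a function of $(h_n,h_{n+1},\dots)$, and $(l_n,\ls_n)$ is the same function of $(h_n,h_{n-1},\dots)$. Moreover \eqref{eq:D} holds, and
\[
\bP_{J,h}(\gs_n=+1)=\frac1{1+e^{-m_n}},\qquad s_n^{(F)}=\sign(\ms_n),\qquad \rs_1=\ep\gG+2S_u .
\]
\end{proposition}

Although \eqref{eq:L2} is the standing assumption of \cite{CGH}, the proofs of these statements use only that $h$ is IID and that $S$ oscillates. So they hold under (H).

We write $m=m_0$, $\ms=\ms_0$, $r=r_1$, $\rs=\rs_1$ and $\xi:=r-\rs$. For a function of $(h_k)_{k\ge1}$, a prime means that it is computed from $(h_{-k})_{k\ge1}$. A superscript $(n)$ means that it is computed from $(h_{n+k})_{k\ge1}$. Then
\begin{equation}\label{eq:DPhi}
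\ms=\rs'+2h_0+\rs,\qquad m-\ms=\xi+\xi',\qquad D_\gG=\bbE[\Phi(\ms,m-\ms)].
\end{equation}
Since the range of $S$ on $[u,\tau]$ is at least $\gG$, we have on $\{u\ge n\}$
\begin{equation}\label{eq:shift}
\tau=n+\tau^{(n)},\qquad u=n+u^{(n)},\qquad\ep=\ep^{(n)},\qquad\rs=2S_n+\rs^{(n)}.
\end{equation}

We will often use the following elementary bound. If $Y$ is a random variable and $E$ an event such that $\sup_x\bbP(Y\in[x,x+1],E)\le Q$, then
\begin{equation}\label{eq:int}
\bbE\big[1\wedge e^{t-|y+2Y|};E\big]\le C(1+t)Q\qquad(t\ge0,\ y\in\bbR).
\end{equation}

\subsection{Three estimates}
Set
\begin{equation}\label{eq:A}
A:=\sum_{0\le k<\tau}e^{-2|S_k-S_u|}+\sum_{0\le k<u}e^{-2(\gG-|S_k-S_u|)} .
\end{equation}

\begin{lemma}\label{th:tail}
We have $|\xi|\le\log(1+A)$, and $\bbP(\log(1+A)>t)\le Ce^{-ct}$ for all $t\ge0$.
\end{lemma}

Let $f$ be the Beta$(\alpha\rho,\alpha(1-\rho))$ density on $(0,1)$. Put $f_{+1}(x):=xf(x)$ and $f_{-1}(x):=(1-x)f(x)$.

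\begin{proposition}\label{th:one}
As $\gG\to\infty$,
\[
\Big(\ep,\ \frac{\rs+\gG}{2\gG},\ -\ep\,\xi\Big)\Longrightarrow(\bar\ep,X,\log W),
\]
where $\bbP(\bar\ep=i,X\in\mathrm dx)=f_i(x)\dd x$ and $W$ is independent of $(\bar\ep,X)$.
\end{proposition}

Let $\oF:=1\wedge\exp(|\xi|+|\xi'|-|\ms|)$.

\begin{proposition}\label{th:UI}
Let $\alpha>1$. For every $\eta>0$ there is $\eta'>0$ with the following property. If the events $B_\gG$ depend only on $(h_k)_{k\le0}$ and on auxiliary variables independent of $h$, and $\limsup_\gG\bbP(B_\gG)\le\eta'$, then $\limsup_\gG\gG\,\bbE[\oF;B_\gG]\le\eta$.
\end{proposition}

\subsection{A local limit theorem for the effective fields}
Call $F(y,z)$ \emph{admissible} if $0\le F\le1\wedge e^{|z|-|y|}$, if $F$ is $1$-Lipschitz in $z$ for each $y$, and if $F$ is $1$-Lipschitz in $y$ on each of $(-\infty,0)$ and $(0,\infty)$.

\begin{theorem}\label{th:LLT}
If $\alpha>1$ and $F$ is admissible, then $\gG\,\bbE[F(\ms,m-\ms)]=\cL_\gG(F)+o(1)$.
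\end{theorem}

\begin{proof}
\emph{Step 1: isolating a block.} Fix $\gd,\gk\in(0,1)$ and let $n=\lfloor\gd\gL\rfloor$. Let $\nu$ be a Binomial$(2n,1/2)$ variable independent of $h$. The block length is randomized in order to remove periodicity. Put
\[
\Sigma_k:=h_{-\nu+1}+\dots+h_{-\nu+k},\qquad \Sigma:=\Sigma_\nu .
\]
A double prime means that a quantity is computed from $(h_{-\nu},h_{-\nu-1},\dots)$, so that $l_{-\nu}=r''$ and $\ls_{-\nu}=\rs''$. The triple $(\ep'',\rs'',\xi'')$ is a copy of $(\ep,\rs,\xi)$. These two triples and $(\nu,(\Sigma_k)_{k\le\nu})$ are independent. Let
\[
B:=\{|\rs''|>(1-\gk)\gG\}\cup\Big\{\max_{k\le\nu}|\Sigma_k|>\frac{\gk\gG}4\Big\}\cup\{\nu<n/2\}\cup\{|\xi''|>L\}.
\]
By Proposition~\ref{th:one}, Lemma~\ref{th:tail} and \eqref{eq:max},
\begin{equation}\label{eq:PB}
\limsup_\gG\bbP(B)\le\bbP(|2X-1|>1-\gk)+C_\gk\gd .
\end{equation}

Off $B$ the chain $\ls$ does not touch $\pm\gG$ in the block, so $\ms=y+2\Sigma$ with $y:=\rs''+\rs$. Also $|b_\gG(x)-x|\le e^{|x|-\gG}$. By induction, off $B$,
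\[
|l_{-\nu+k}-r''-2\Sigma_k|\le ke^{-\gk\gG/4}\qquad(k<\nu).
\]
Hence $m-\ms=z+O(\gL e^{-\gk\gG/4})$ with $z:=\xi''+\xi$, and
\begin{equation}\label{eq:offB}
\bbE[F(\ms,m-\ms);B^c]=\bbE[F(y+2\Sigma,z);B^c]+o(1/\gG).
\end{equation}
We now replace $B^c$ on the right by $\{|\rs''|\le(1-\gk)\gG\}$. The last two events in $B$ have probability $o(1/\gG)$. By \eqref{eq:bridge}, \eqref{eq:int} and Lemma~\ref{th:tail}, the second one costs at most
\[
C_\gk\,\bbE[1+|z|]\,\frac n{\gL a_n}\le\frac{C_\gk\,\gd^{1-1/\alpha}}\gG .
\]

\emph{Step 2: integrating over the block.} The variable $\Sigma$ is distributed as a sum of $2n$ IID steps with law $\frac12\gd_0+\frac12\bbP(h_1\in\cdot)$, and $\Sigma/a_n\Rightarrow Z_1$. Because of its atom at $0$, this law is non-lattice if $\bbG=\bbR$. Otherwise it is carried by $\lambda\bbZ$ and has maximal span $\lambda$.

Let $g_t$ be the density of $Z_t$. The local limit theorem (Appendix~\ref{sec:A}) and the admissibility of $F$ give, for deterministic $y$ and $z$,
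\[
a_n\bbE[F(y+2\Sigma,z)]=g_1\Big(\frac{-y}{2a_n}\Big)\int F(y+2x,z)\mu(\mathrm dx)+o(1),
\]
uniformly in $y\in\bbR$ and in $z$ in compact sets. The left-hand side and the integral are at most $C(1+|z|)$.

Our random $y$ lies in $(\ep+\ep'')\gG+2\bbG$. For it the integral equals $\Psi_\gG(\ep+\ep'',z)$, where
\[
\Psi_\gG(i,z):=\int F(i\gG+2x,z)\mu(\mathrm dx).
\]
The functions $\Psi_\gG(i,\cdot)$ are equicontinuous on compact sets. Our random $z$ is uniformly integrable by Lemma~\ref{th:tail}. Applying Proposition~\ref{th:one} to the two independent triples, we get
\begin{multline*}
\gG\,\bbE\big[F(y+2\Sigma,z);|\rs''|\le(1-\gk)\gG\big]\\
=\sum_{i,j=\pm1}w^{\gd,\gk}_{i,j}\,\bbE\big[\Psi_\gG(i+j,-i\log W-j\log W')\big]+o(1),
\end{multline*}
where
\[
w^{\gd,\gk}_{i,j}:=\int_{\gk/2}^{1-\gk/2}f_j(x)\,(g_\gd*f_i)(1-x)\dd x .
\]

\emph{Step 3: removing the cutoffs.} We let $\gd\to0$ and then $\gk\to0$. Since $g_\gd*f_i\to f_i$ in $L^1$ and $f_j$ is bounded on $[\gk/2,1-\gk/2]$, the weights converge to $\int_0^1f_j(x)f_i(1-x)\dd x$. Now
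\begin{equation}\label{eq:ff}
f(x)f(1-x)=\frac{(x(1-x))^{\alpha-2}}{\mathrm B(\alpha\rho,\alpha(1-\rho))^2},
\end{equation}
so this integral is the number $w_{i,j}$ of \eqref{eq:w}. The error of Step~1 vanishes because $\alpha>1$. Finally $F(\ms,m-\ms)\le\oF$, so the contribution of $B$ vanishes by \eqref{eq:PB} and Proposition~\ref{th:UI}.
\end{proof}

\subsection{Proof of Theorems~\ref{th:main} and~\ref{th:best}}
The function $\Phi$ is admissible, so $\gG D_\gG=\cL_\gG(\Phi)+o(1)$ by \eqref{eq:DPhi}. We have $\cL_\gG(\Phi)\le C(1+\bbE\log W)$. The terms $i=-j$ are positive and do not depend on $\gG$. Periodicity and constancy follow from the invariance of $\mu$ under $\bbG$.

If $\bbG=\bbR$ we use
\[
\int_\bbR\Phi(2x,z)\dd x=\log\big(e^{z/2}+e^{-z/2}\big),
\]
with $z=\pm\log(W/W')$ for $i=-j$ and $z=\pm\log(WW')$ for $i=j$. This gives \eqref{eq:main}. The integral is at least $\log2$, with equality only at $z=0$. As $WW'>1$ and $\sum w_{i,j}=K$, the limit in \eqref{eq:main} exceeds $K\log2$.

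Lastly, $D^*_\gG=\bbE[1/(1+e^{|m|})]$ and $\mathbf E_{J,h}[\gs_0]=\tanh(m/2)$. Apply Theorem~\ref{th:LLT} to $1/(1+e^{|y+z|})$ and to $\frac14\cosh^{-2}((y+z)/2)$. At $y=2x$, their integrals in $x$ are $\log2$ and $1/2$ respectively, for every $z$. \qed

\section{The contribution of one half-line}\label{sec:one}

Replacing $h$ by $-h$ preserves (H) and changes the signs of $r$, $\rs$ and $\ep$. We use this to treat only the case $\ep=-1$.

\subsection{Pathwise bounds and proof of Lemma~\ref{th:tail}}
Let $p_k:=e^{-\gG+2S_k}$ and $\bar p_k:=e^{-\gG-2S_k}$. Let $P_n:=\sum_{0\le k<n}p_k$ and $\bar P_n:=\sum_{0\le k<n}\bar p_k$. The first two bounds below are essentially \cite[Lemma~4.1]{CGH}.

\begin{lemma}\label{th:path}
For every $n\ge0$,
\[
e^r\le P_n+1/\bar p_n,\qquad e^{-r}\le\bar P_n+1/p_n,\qquad e^r\ge P_n\exp(-P_n\bar P_n).
\]
\end{lemma}

\begin{proof}
The sequence $Y_k:=\exp(r_{k+1}+2S_k)$ satisfies
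\[
Y_0=e^r,\qquad p_k\le Y_k\le1/\bar p_k,\qquad Y_k=\frac{Y_{k+1}+p_k}{1+\bar p_kY_{k+1}}.
\]
Hence $Y_k\le Y_{k+1}+p_k$ and $1/Y_k\le1/Y_{k+1}+\bar p_k$, which gives the first two bounds.

Since $p_k\bar p_k<1$, the recursion is increasing in $Y_{k+1}$. So $Y_0\ge\underline Y_0$, where $\underline Y$ solves it with $\underline Y_n=0$. We have $\underline Y_k\le P_n$ for all $k$, hence $\underline Y_k\ge(\underline Y_{k+1}+p_k)e^{-\bar p_kP_n}$. Iterating gives the third bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{th:tail}]
If $\ep=-1$, then $e^{\rs}=p_u$ and $S_\tau\le S_u-\gG$. The first bound of Lemma~\ref{th:path} with $n=\tau$ gives $e^\xi\le1+A$. The second, with $n=u$, gives $e^{-\xi}\le1+A$.

For $y\ge1$, call a site $k\ge0$ \emph{$y$-high} if $\max_{[0,k]}S\le S_k+y$ and if, after time $k$, the walk enters $(-\infty,S_k-\gG/2]$ before $(S_k+y,\infty)$. Call it \emph{$y$-low} if it is $y$-high for $-S$. By time reversal, independence, \eqref{eq:q} and \eqref{eq:ruin},
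\[
\bbP(k\text{ is $y$-high})\le Cy^2q^+_0(k)\,q^-_0(\gL).
\]
By \eqref{eq:q} and \eqref{eq:sum}, the expected number of $y$-high sites in $[0,j\gL)$ is at most $Cjy^2$, for every integer $j\ge1$. The same holds for $y$-low sites.

Each term of \eqref{eq:A} has the form $e^{-2d}$ with $d\ge0$. Let $k$ be its index and $y=\lfloor d\rfloor+1$. Suppose that $y\le\gG/2$ and, say, $\ep=-1$.
\begin{itemize}
\item For a term of the first sum, $S\le S_k+d$ on $[0,\tau]$ and $S_\tau\le S_k+d-\gG$. So $k$ is $y$-high.
\item For a term of the second sum, $S>S_k-d$ on $[0,u]$ and $S_u=S_k+\gG-d$. So $k$ is $y$-low.
\end{itemize}
A term with $y>\gG/2$ is at most $e^{2-\gG}$. Therefore
\[
\bbE[A;\tau\le j\gL]\le2j\gL e^{2-\gG}+Cj\sum_{y\ge1}y^2e^{-2y}\le Cj .
\]
By \eqref{eq:tau}, $\bbP(A>e^t-1)\le e^{-cj}+Cj/(e^t-1)$. For $t\ge1$ we choose $j=\lceil t\rceil$.
\end{proof}

\subsection{The walk seen from its maximum}
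Let $U_1,U_2,\dots$ be IID copies of the word $(h_1,\dots,h_T)$, where $T=\min\{n\ge1:S_n>0\}$. Independently, let $V_1,V_2,\dots$ be IID copies of the reversed word $(h_{T^*},\dots,h_1)$, where $T^*=\min\{n\ge1:S_n\le0\}$. Let $(\zeta_k)_{k\in\bbZ}$ be the path with increments $\cdots U_2U_1V_1V_2\cdots$, with $\zeta_0=0$ and time $0$ placed between $U_1$ and $V_1$. Then $\zeta_k<0$ for $k<0$ and $\zeta_k\le0$ for $k>0$. We define
\[
W:=\sum_{k\in\bbZ}e^{2\zeta_k}>1 .
\]

\begin{lemma}\label{th:W}
We have $\bbE[W]<\infty$, and
\[
\big((S_{\lfloor nt\rfloor}/a_n)_{t\in[0,1]},\,W_n\big)\Longrightarrow\big((Z_t)_{t\in[0,1]},\,W\big),
\]
with $W$ independent of $Z$. Replacing $h$ by $-h$ does not change the law of $W$.
\end{lemma}

\begin{proof}
By \eqref{eq:q} and \eqref{eq:sum},
\[
\bbE[W_n]\le\sum_{y\ge1}e^{2-2y}\sum_{k=0}^nq^+_y(k)q^-_y(n-k)\le C .
\]

Fix $j$, and let $\ell$ be the length of the word $\omega=U_j\cdots U_1V_1\cdots V_j$. If $\ell\le n$, draw an independent IID word $h^\circ$ of length $n-\ell$. Insert $\omega$ into $h^\circ$ at the first time at which the partial sums of $h^\circ$ are maximal. This gives a word $\tilde h$ of length $n$, whose partial sums are first maximal between $U_1$ and $V_1$.

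The pieces can be recovered from $\tilde h$. Indeed, $U_j,\dots,U_1$ are its last $j$ complete strict ascending ladder excursions. The words $V_j,\dots,V_1$, read backwards, are the last $j$ complete weak descending ladder excursions of $(\tilde h_n,\dots,\tilde h_1)$. Given the lengths and the position of the pieces, the weight of $\tilde h$ is the product of the weights of its letters. Hence the law of $\tilde h$ on $\{\ell\le n\}$ is the law of $(h_1,\dots,h_n)$ restricted to a set of probability $\bbP(\ell\le n)$. This probability tends to $1$, so we may work with $\tilde h$.

As $n\to\infty$, the Skorokhod distance between the rescaled paths of $\tilde h$ and $h^\circ$ tends to $0$. So the former converges to $Z$, independently of $\omega$. Let $W^{[j]}$ be the sum of $e^{2\zeta_k}$ over the times covered by $\omega$. Let $H_j$ be the smaller of the values of $-\zeta$ at the two ends of $\omega$. Then
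\[
W^{[j]}\le W_n(\tilde h)\le W^{[j]}+e^{-2H_j}W_{n-\ell}(h^\circ).
\]
As $j\to\infty$ we have $W^{[j]}\uparrow W$ and $H_j\to\infty$ a.s. Since $\sup_n\bbE[W_n]<\infty$, the first two claims follow. For the last one, note that $W_n$ computed from $(-h_1,\dots,-h_n)$ equals $W_n$ computed from $(h_n,\dots,h_1)$.
\end{proof}

\subsection{Proof of Proposition~\ref{th:one}}
\emph{Step 1: the shape of $Z$.} Let $\gd>0$ be rational, $j\ge0$ and $I=[j\gd,(j+1)\gd]$. Let $\cO^-_j$ be the event that, with $M:=\sup_IZ$, there is $t>(j+1)\gd$ such that
\begin{equation}\label{eq:O}
\sup_{[0,t]\setminus I}Z<M,\qquad\inf_{[0,(j+1)\gd]}Z>M-1,\qquad Z_t<M-1 .
\end{equation}
Let $\cO^+_j$ be the same event for $-Z$. These events are disjoint up to null sets. We claim that almost surely one of them occurs for all small $\gd$.

Let $\theta_s$ be the first time at which the range of $Z$ exceeds $s$. It is monotone in $s$, so by scaling it is a.s.\ continuous at $s=1$. Thus the range on $[0,t]$ is less than $1$ for $t<\theta_1$. Choose a rational $t'>\theta_1$ such that the oscillation of $Z$ on $[\theta_1,t']$ is less than $1$.

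Since $0<\rho<1$, the origin is regular for both half-lines. Hence, almost surely, on every interval with rational endpoints, $Z$ approaches its supremum at a single time, it is continuous at that time \cite{Mil}, and that time is irrational. The same holds for the infimum.

The range on $[0,t']$ exceeds $1$. So the earlier of the two extremal times of $[0,t']$ precedes $\theta_1$, and the later one does not. For small $\gd$, \eqref{eq:O} then holds for $Z$ or $-Z$, with $I$ containing the earlier time and $t$ equal to the later one. This proves the claim.

\emph{Step 2: the law of $(\bar\ep,X)$.} For $s>0$ let
\[
X_s:=\inf\{x\ge0:\ Z\text{ enters }(-\infty,x-s)\text{ before }(x,\infty)\},\qquad X:=X_1 .
\]
The map $s\mapsto X_s$ is nondecreasing and $1$-Lipschitz, and $X_s$ has the law of $sX$. Rogozin's two-sided exit formula \cite{Rog} states that $Z$ leaves $[x-1,x]$ downwards with probability $\int_0^xf$. So $X$ has density $f$.

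For $s$ close to $1$, \eqref{eq:O} gives $X_s=\sup_IZ$ on $\cO_j^-$ and $X_s=s+\inf_IZ$ on $\cO_j^+$. Set $\bar\ep=\pm1$ on $\cO^\pm_j$. Then the derivative of $X_s$ at $s=1$ is a.s.\ $\mathbf 1_{\bar\ep=+1}$. For $\phi\in C^1$, differentiating $\bbE[\phi(X_s)]=\bbE[\phi(sX)]$ at $s=1$ yields
\[
\bbE[\phi'(X);\bar\ep=+1]=\bbE[X\phi'(X)].
\]
Hence $\bbP(\bar\ep=i,X\in\mathrm dx)=f_i(x)\dd x$.

\emph{Step 3: convergence.} Let $I_\gG$ be the integer interval with endpoints $\lfloor j\gd\gL\rfloor$ and $n_1:=\lfloor(j+1)\gd\gL\rfloor$. Let $M_\gG:=\max_{I_\gG}S$ and $W(I_\gG):=\sum_{k\in I_\gG}e^{2(S_k-M_\gG)}$. By Lemma~\ref{th:W} and the independence of increments,
\[
\big(S_{\lfloor\gL\,\cdot\rfloor}/\gG,\ W(I_\gG)\big)\Longrightarrow(Z,W),
\]
with $Z$ and $W$ independent. By Skorokhod's representation theorem we may assume that this convergence is almost sure.

On $\cO^-_j$ we then find $\eta>0$ and, for large $\gG$, a time $n_2=O(\gL)$ larger than $n_1$ such that
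\[
\max_{[0,n_2]\setminus I_\gG}S\le M_\gG-\eta\gG,\qquad\min_{[0,n_1]}S\ge M_\gG-(1-\eta)\gG,\qquad S_{n_2}\le M_\gG-(1+\eta)\gG .
\]
Thus, for large $\gG$, we have $\ep=-1$, $S_u=M_\gG$ and $j\gd<u/\gL<(j+1)\gd$. Also $(\rs+\gG)/(2\gG)=M_\gG/\gG\to X$. We use the first bound of Lemma~\ref{th:path} with $n=n_2$, and the third with $n=n_1+1$. They give
\[
W(I_\gG)\exp\big(-(n_1+1)^2e^{-2\eta\gG}\big)\le e^\xi\le W(I_\gG)+(n_2+1)e^{-2\eta\gG}.
\]
So $\xi\to\log W$ on $\cO_j^-$. By Fatou's lemma, for every bounded continuous $G\ge0$,
\[
\liminf_\gG\bbE\Big[G\Big(\ep,\frac{\rs+\gG}{2\gG},-\ep\xi\Big);\ep=-1,\ j<\frac u{\gd\gL}<j+1\Big]\ge\bbE\big[G(\bar\ep,X,\log W);\cO_j^-\big].
\]
The same holds for $\ep=+1$ and $\cO_j^+$, with the same law of $W$ by Lemma~\ref{th:W}. We sum over $j$ and the two signs, and let $\gd\to0$. By Step~1 the right-hand side tends to $\bbE[G(\bar\ep,X,\log W)]$. A lower bound of this form for all such $G$ is equivalent to convergence in law. \qed

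\section{Uniform integrability}\label{sec:UI}

Until \S\ref{sec:pfUI}, any $\alpha\in(0,2]$ is allowed. By Lemma~\ref{th:tail},
\begin{equation}\label{eq:crude}
\bbE[\oF;|\ms|>L]\le e^{-L/2}+2\,\bbP(|\xi|>L/4)\le Ce^{-cL},
\end{equation}
which is smaller than any power of $1/\gG$. Exchanging $(h_k)_{k\ge1}$ and $(h_{-k})_{k\ge1}$ leaves $\ms$ and $\oF$ unchanged. So each estimate below has a mirror version, with $u$ and $u'$ exchanged.

\subsection{Integrating over a block}
\begin{lemma}\label{th:block}
Let $n\ge1$. Let $B_0$ be an event depending on $(h_1,\dots,h_n)$. Let $B$ be an event depending only on the other fields and on auxiliary variables independent of $h$. Put $Q:=\sup_x\bbP(S_n\in[x,x+1],B_0)$.
\begin{enumerate}
\item For $t\ge1$, $\bbP(u\ge n,|\ms|\le t,B,B_0)\le Ct\,\bbP(B)\,Q$.
\item There is $\gamma\in(0,1)$, depending only on $\alpha$ and $\rho$, such that for $\theta\in(0,1)$ and $\gL^{1-\gamma}\le n\le\gL$,
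\[
\bbE[\oF;u\ge3n,B,B_0]\le C_\theta\,\bbP(B)^\theta Q+C\gG^{-1-\gamma}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
On $\{u\ge n\}$, \eqref{eq:shift} gives $\ms=2S_n+(\rs'+2h_0+\rs^{(n)})$. The bracket does not depend on $(h_1,\dots,h_n)$. Conditioning on everything else proves (1).

For (2), consider the event that the chain $\rs$ comes close to a wall inside the block:
\[
\mathcal T:=\Big\{u\ge3n,\ |\ms|\le L,\ \max_{0\le k<n}|\rs^{(k)}|\ge\gG-L\Big\}.
\]
Let $y_k:=\rs'+2h_0+2S_k$. On $\mathcal T$ we have $y_k=\ms-\rs^{(k)}$ for $k\le3n$. So $|y_k|\le\gG+L$ for all $k\le2n$, and $|y_k|\ge\gG-2L$ for some $k<n$.

These two conditions depend only on $(h_i)_{i\le2n}$. By the Markov property at the first $k$ with $|y_k|\ge\gG-2L$, their probability is at most $q^+_{2L}(n)+q^-_{2L}(n)$. On $\mathcal T$ we also have
\[
|y_{2n}+2(S_{3n}-S_{2n})+\rs^{(3n)}|\le L .
\]
Given $(h_i)_{i\le2n}$, this has probability at most $CL/a_n$, by \eqref{eq:conc}. With $\rho_0:=\min(\rho,1-\rho)$, \eqref{eq:q} gives
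\[
\bbP(\mathcal T)\le CL^2\,\frac{q_0^+(n)+q_0^-(n)}{a_n}\le\gG^{-(1-\gamma)(1+\alpha\rho_0)+o(1)}\le\gG^{-1-\gamma},
\]
provided that $\gamma$ is small.

For $k<u$ we have $|\rs^{(k)}|=\big|\gG-2|S_k-S_u|\big|$. Each of the two terms of index $k$ in \eqref{eq:A} is therefore at most $\exp(|\rs^{(k)}|-\gG)$. On $\{u\ge3n,|\ms|\le L\}\setminus\mathcal T$ we obtain $A\le A^{(n)}+2ne^{-L}\le A^{(n)}+1$. On this event, then,
\[
\oF\le1\wedge e^{\Xi-|\ms|},\qquad\text{where }\Xi:=\log(2+A^{(n)})+\log(1+A').
\]
The variable $\Xi$ does not depend on $(h_1,\dots,h_n)$. By \eqref{eq:int}, this event contributes at most $CQ\,\bbE[1+\Xi;B]$. We conclude by H\"older's inequality, Lemma~\ref{th:tail} and \eqref{eq:crude}.
\end{proof}

\subsection{Extrema close to the origin}
Let $\cD_n:=\{3n\le u<6n,\ u'\le u\}$. As $n$ runs over the powers of $2$, these events and their mirror images cover $\{\max(u,u')\ge3\}$.

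\begin{lemma}\label{th:dyadic}
We have $\bbP(\max(u,u')\le2,|\ms|\le\gG)\le C/\gL$. Moreover
\begin{align}
\bbP(\cD_n,|\ms|\le t)&\le Ct\,\frac n{\gL a_n}&&(n\ge1,\ 1\le t\le\gG),\label{eq:d1}\\
\bbE[\oF;\cD_n]&\le C_\theta\Big(\frac n\gL\Big)^\theta\frac1{a_n}+C\gG^{-1-\gamma}&&(\gL^{1-\gamma}\le n\le\gL,\ 0<\theta<1).\label{eq:d2}
\end{align}
\end{lemma}

\begin{proof}
Recall that $\ms=(\ep+\ep')\gG+2(S'_{u'}+h_0+S_u)$. If $\ep=\ep'$ and $|\ms|\le\gG$, then $|S'_{u'}+h_0+S_u|\ge\gG/2$. Hence $\cD_n\cap\{|\ms|\le\gG\}\subset B\cup B_0$, where $B_0:=\{|S_n|\ge\gG/8\}$ and
\[
B:=\big\{u^{(n)}\le6n,\ u'\le6n,\ \ep^{(n)}\ne\ep'\big\}\cup\Big\{\max_{k\le6n}\max\big(|h_0|,|S'_k|,|S^{(n)}_k|\big)\ge\frac\gG8\Big\}.
\]
By independence, \eqref{eq:u} and \eqref{eq:q}, the first part of $B$ has probability at most
\[
Cn^2\,q_0^+(n)q_0^-(n)\,q_0^+(\gL)q_0^-(\gL)\le Cn/\gL .
\]
The second part obeys the same bound, by \eqref{eq:max}.

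We apply Lemma~\ref{th:block} twice. First we use this $B$ with no condition on the block, so that $Q\le C/a_n$ by \eqref{eq:conc}. Then we use this $B_0$ with no condition outside the block, so that $Q\le Cn/(\gL a_n)$ by \eqref{eq:bridge}. Together with \eqref{eq:crude}, this gives \eqref{eq:d1} and \eqref{eq:d2}. The first claim follows from the same dichotomy on $\ep$ and $\ep'$, with no block.
\end{proof}

\subsection{Proof of Proposition~\ref{th:UI}}\label{sec:pfUI}
Fix $\theta\in(1/\alpha,1)$ and $0<\gd_1<\gd<1$. Let $n_0=\lfloor\gd\gL\rfloor$ and $n_1=\lfloor\gd_1\gL\rfloor$. Then
\[
B_\gG\subset\{\max(u,u')<3n_0\}\cup\{u'\ge3n_0,\ u<3n_1\}\cup\big(\{u\ge3n_1\}\cap B_\gG\big).
\]
We treat the first event with Lemma~\ref{th:dyadic} and \eqref{eq:crude}. The part $\max(u,u')\le2$ contributes $O(1/\gL)=o(1/\gG)$. The dyadic scales $n<\gL^{1-\gamma}$ contribute, by \eqref{eq:d1} with $t=L$, at most $\gG^{-1-\gamma(\alpha-1)+o(1)}$. Since $n^\theta/a_n$ is regularly varying of positive index, the dyadic scales $\gL^{1-\gamma}\le n\le n_0$ contribute, by \eqref{eq:d2}, at most $(C\gd^{\theta-1/\alpha}+o(1))/\gG$.

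For the second event we use the mirror version of Lemma~\ref{th:block}(2) with $B=\{u<3n_1\}$. By \eqref{eq:u}, $\limsup_\gG\bbP(u<3n_1)\le C\gd_1^{\rho_0}$. For the third event we use Lemma~\ref{th:block}(2) with $B=B_\gG$. Altogether,
\[
\limsup_\gG\gG\,\bbE[\oF;B_\gG]\le C\Big(\gd^{\theta-1/\alpha}+\gd^{-1/\alpha}\gd_1^{\theta\rho_0}+\gd_1^{-1/\alpha}(\eta')^\theta\Big).
\]
It remains to choose $\gd$, then $\gd_1$, then $\eta'$ small enough. \qed

\section{Proof of Theorem~\ref{th:heavy}}\label{sec:heavy}

\subsection{The upper bounds}
The event $\{\ep=-1,u=k\}$ is the intersection of two independent events. The first is that $0<S_k-S_j<\gG$ for all $0\le j<k$. The second is that $S^{(k)}$ enters $(-\infty,-\gG]$ before $(0,\infty)$. The case $\ep=+1$ is symmetric. Hence, given $\ep$, the variable
\[
A_+:=\sum_{u\le k<\tau}e^{-2|S_k-S_u|}
\]
is independent of $(u,S_u)$. Proposition~\ref{th:one} gives $\bbP(\ep=\pm1)\ge c$, so $\bbE[\log(1+A_+)\,|\,\ep]\le C$ by Lemma~\ref{th:tail}.

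On $\cD_n$ we have $A\le12n+A_+$ and $A'\le12n+A'_+$. Conditioning on $(\ep,\ep',A_+,A'_+)$ and using \eqref{eq:d1}, we get
\[
\bbE[\oF;\cD_n,|\ms|\le\gG]\le C\,\frac{n\log(2n)}{\gL a_n}.
\]
Also $\bbP(u\ge\gL,|\ms|\le L)\le CL/\gG$, by Lemma~\ref{th:block}(1). With \eqref{eq:crude} and the first claim of Lemma~\ref{th:dyadic}, this yields
\[
D_\gG\le\bbE[\oF]\le\frac C\gL\sum_{n=2^i\le\gL}\frac{n\log(2n)}{a_n}+\frac{CL}\gG .
\]
The right-hand side is $\gG^{-1+o(1)}$ if $\alpha=1$, and $O(1/\gL)$ if $\alpha<1$. In the latter case $1/\gL\asymp\bbP(|h_1|>\gG)$, by the standard description of domains of attraction.

\subsection{The lower bound for $\alpha=1$}
We use the notation of the proof of Theorem~\ref{th:LLT}. Identity \eqref{eq:offB} holds for every $\alpha$, and we apply it to $F=\Phi$. Choose $M$ with $\bbP(|\log W|+|\log W'|<M)\ge1/2$. Take also $M\ge2\lambda$ if $\bbG=\lambda\bbZ$. Let
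\[
\mathcal R:=\{|\rs''|\le(1-\gk)\gG,\ |y|\le2a_n,\ |\xi|+|\xi''|<M\}.
\]
Condition on a value of $(\rs,\rs'',\xi,\xi'')$ in $\mathcal R$. Since $g_1>0$, the local limit theorem gives $\bbP(|y+2\Sigma|\le M)\ge c/a_n$. By \eqref{eq:bridge}, the part of this event that lies in $B$ has probability at most $C_\gk\gd/a_n+o(1/\gG)$. On the rest, $\Phi(y+2\Sigma,z)\ge1/(1+e^{2M})$.

For $\gd$ small, depending on $\gk$, we thus get $D_\gG\ge c\,\bbP(\mathcal R)/a_n+o(1/\gG)$, where $c$ depends on neither $\gk$ nor $\gd$. Let $X'$ be an independent copy of $X$. Proposition~\ref{th:one} gives
\[
\liminf_\gG\gG D_\gG\ge\frac c\gd\,\bbP\big(|2X'-1|\le1-\gk,\ |X+X'-1|\le\gd\big).
\]
As $\gd\to0$ the right-hand side tends to $2c\int_{\gk/2}^{1-\gk/2}f(x)f(1-x)\dd x$. By \eqref{eq:ff}, this diverges as $\gk\to0$.

\subsection{The lower bound for $\alpha<1$}
Fix $M$ with $\bbP(0<h_0\le M)>0$, and consider the event
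\[
\mathcal E:=\{\ls_{-1}=\gG,\ 0<h_0\le M,\ \rs_1=-\gG\}.
\]
On $\mathcal E$ the recursions give $\ms_{-1}\ge\gG+\rs_0>0$, $\ms_0=2h_0>0$ and $\ms_1=\gG+2h_1+\rs_2\le0$. So $\gs$ can agree with $s^{(F)}$ on $\{-1,0,1\}$ only if it equals $(+,+,-)$ there. This has Gibbs probability at most
\[
\bP_{J,h}(\gs_0=+1\,|\,\gs_{-1}=+1,\gs_1=-1)\le\frac1{1+e^{-2M}}.
\]
By stationarity, $3D_\gG\ge c\,\bbP(\mathcal E)\ge c\,\bbP(\rs=\gG)\,\bbP(\rs=-\gG)$.

For a large fixed integer $j$, \eqref{eq:tau} and regular variation give
\[
\bbP(\rs=-\gG)\ge\bbP\Big(\max_{[0,j\gL]}S\le0,\ \tau\le j\gL\Big)\ge q_0^-(j\gL)-q_0^-(\gL)e^{-c(j-1)}\ge c\,q_0^-(\gL).
\]
Likewise $\bbP(\rs=\gG)\ge c\,q_0^+(\gL)$. By \eqref{eq:q}, $D_\gG\ge c/\gL$. \qed

\appendix
\section{Facts on random walks}\label{sec:A}

We use three published results, all valid under (H).

\smallskip
\emph{The invariance principle} \cite{Sko}. The process $(S_{\lfloor\gL t\rfloor}/\gG)_{t\ge0}$ converges in law to $Z$ in the Skorokhod topology.

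\smallskip
\emph{The local limit theorem} of Gnedenko and Stone (\cite{Sto}, \cite[\S8.4]{BGT}). Let $Y$ be a random walk with $Y_n/a_n\Rightarrow Z_1$, and let $g_1$ be the density of $Z_1$. If the step law is non-lattice, then for each bounded interval $I$,
\[
a_n\bbP(Y_n\in x+I)=|I|\,g_1(x/a_n)+o(1),
\]
uniformly in $x\in\bbR$. If it is lattice with maximal span $d$, then $a_n\bbP(Y_n=x)=d\,g_1(x/a_n)+o(1)$, uniformly over the lattice that carries $Y_n$. In particular
\begin{equation}\label{eq:conc}
\sup_x\bbP(S_n\in[x,x+1])\le C/a_n\qquad(n\ge1).
\end{equation}

\smallskip
\emph{Persistence probabilities} \cite[Lemma~2.1 and its proof]{AGKV}. For $y\ge0$ let
\[
q^+_y(n):=\bbP\big(\min_{[0,n]}S\ge-y\big),\qquad q_y^-(n):=\bbP\big(\max_{[0,n]}S\le y\big).
\]
Then $q_0^+$ and $q_0^-$ are regularly varying, with indices $\rho-1$ and $-\rho$, and
\begin{equation}\label{eq:q}
q_y^\pm(n)\le C(1+y)\,q_0^\pm(n),\qquad q_0^+(n)\,q_0^-(n)\asymp\frac1{n+1}.
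\end{equation}
By Karamata's theorem it follows that, for $n\ge1$,
\begin{equation}\label{eq:sum}
\sum_{k=0}^nq_0^\pm(k)\le Cn\,q_0^\pm(n),\qquad\sum_{k=0}^nq_0^+(k)\,q_0^-(n-k)\le C .
\end{equation}

\begin{lemma}
For $\gk>0$, $y\ge0$ and integers $n,j\ge1$,
\begin{gather}
\bbP\big(\max_{[0,n]}|S|\ge\gk\gG\big)\le C_\gk\,n/\gL,\label{eq:max}\\
\sup_x\bbP\big(S_n\in[x,x+1],\ \max_{[0,n]}|S|\ge\gk\gG\big)\le C_\gk\,n/(\gL a_n),\label{eq:bridge}\\
\bbP(\tau>j\gL)\le e^{-cj},\label{eq:tau}\\
\bbP\big(S\text{ enters }(-\infty,-\gG/2]\text{ before }(y,\infty)\big)\le C(1+y)\,q_0^-(\gL),\label{eq:ruin}\\
\bbP(u\le n,\ \ep=\mp1)\le Cn\,q_0^\pm(n)\,q_0^\mp(\gL).\label{eq:u}
\end{gather}
\end{lemma}

\begin{proof}
By the invariance principle there is $\gd=\gd(\gk)>0$ such that
\[
\bbP\big(\max_{[0,\gd\gL]}|S|<\gk\gG/2\big)\ge1/2 .
\]
Let $p$ be the probability in \eqref{eq:max}. If $n\le\gd\gL$, cutting $[0,\gd\gL]$ into blocks of length $n$ gives $(1-p)^{\lfloor\gd\gL/n\rfloor}\ge1/2$. This proves \eqref{eq:max}, which is trivial for $n>\gd\gL$.

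For \eqref{eq:bridge} with $n\ge2$, cut $[0,n]$ into two halves. In one of them the walk moves by at least $\gk\gG/2$ from its starting point. Apply \eqref{eq:max} to that half and \eqref{eq:conc} to the other. The case $n=1$ follows from \eqref{eq:max}.

The bound \eqref{eq:tau} holds because $\bbP(|S_\gL|\ge\gG)\ge c$.

After entering $(-\infty,-\gG/2]$, the walk stays nonpositive for $\lfloor\gd(1)\gL\rfloor$ further steps with probability at least $1/2$. So the left-hand side of \eqref{eq:ruin} is at most $2q_y^-(\lfloor\gd(1)\gL\rfloor)$, and we use \eqref{eq:q}.

Finally, $\{u=k,\ep=-1\}$ requires that $S_k=\max_{[0,k]}S$, which has probability $q_0^+(k)$ by time reversal. It also requires that $S^{(k)}$ enters $(-\infty,-\gG]$ before $(0,\infty)$. Thus \eqref{eq:u} follows from \eqref{eq:ruin} and \eqref{eq:sum}. The case $\ep=+1$ is symmetric.
\end{proof}

\end{document}
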